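\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Regulating uncoordinated matchings with a public list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the vertices of a graph form pairs on their own, they end in a maximal matching, which may have half the optimal size. Escoffier, Gourv\`es and Monnot proposed to regulate such a game by forcing a minimum number of players, and left the case of strong equilibria open. We show that this case admits a $6$-approximation in graphs with a perfect matching, but no $2^{(\log n)^{1-\varepsilon}}$-approximation in general unless $\mathrm{P}=\mathrm{NP}$.

We then turn to a regulation which forces nobody. A single list of the players is published, and everybody uses it to choose among equally good partners. Our main result is that every graph has a list, computable in deterministic polynomial time, which guarantees $31/60$ of a maximum matching. This holds even if an adversary who knows the list decides the order in which the players move. A guarantee above $1/2$ was previously established for bipartite graphs in which only one side moves. If the list may be updated after each move, the best guarantee is exactly $2/3$.
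\end{abstract}

\section{Introduction}

Consider a graph $G$ whose vertices are players looking for a partner among their neighbors. A player wants to be matched and does not mind with whom. This game was studied by Escoffier, Gourv\`es and Monnot \cite{EGM10,EGM17}. If two single neighbors are able to agree with each other, then the stable outcomes (the strong equilibria) are the maximal matchings of $G$. Up to half of the optimal welfare can be lost.

How little intervention is enough to do better? The tool proposed in \cite{EGM10} is to dictate the choice of a few players. For Nash equilibria, the smallest sufficient number of such players can be approximated within a constant. We will see that this is no longer true for strong equilibria.

A much lighter tool exploits the indifference of the players. The regulator publishes one list of all the vertices, the same for everybody, and then withdraws. A player who has several available neighbors takes the one that comes first in the list, which costs him nothing. The regulator has no control over who moves when. The central question of this article is whether such a list can always improve on the factor $1/2$.

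\subsection{Related work}

The {\em minimum forced vertices} problem ({\sc mfv}) asks for a smallest set of players to force so that every Nash equilibrium is a maximum matching. It is APX-hard and $6$-approximable \cite{EGM10}. The same paper proves that the strong price of anarchy is $1/2$ and proposes the study of {\sc mfv} for strong equilibria. This variant is close to the theory of graphs whose maximal matchings all have the same size; see \cite{Sum79,DEHMS16}.

Public lists have been studied in bipartite markets, where buyers move, items do not, and a list is the same thing as a vector of distinct prices. Cohen-Addad, Eden, Feldman and Fiat \cite{CEFF16} showed that updated prices lead to the optimum, whereas fixed prices cannot guarantee more than $2/3$. Eden, Feige and Feldman \cite{EFF22} called the problem with a fixed list {\em max-min greedy matching} and obtained the guarantee $1/2+1/86$. Their analysis uses the fact that the items are passive. In our game every vertex can both choose and be chosen, and the graph may contain odd cycles.

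Another line of work draws the list at random, following Karp, Vazirani and Vazirani \cite{KVV90}. Huang et al.\ \cite{HKTWZZ18} obtained the expected ratio $0.521$ in general graphs; see \cite{DY26} for recent developments. These results do not require knowledge of the graph, but they need the order of the moves to be independent of the list. If that order is chosen after the list is seen, a random list may give only $1/2+o(1)$, already in the bipartite model \cite{EFF22}.

\subsection{Our results}

Section \ref{secgame} defines the two kinds of regulation. In Section \ref{secforce} we treat {\sc mfv} for strong equilibria. It is $6$-approximable when a perfect matching exists (Theorem \ref{thperfect}). In general it is NP-hard to approximate within $2^{(\log n)^{1-\varepsilon}}$, even in bipartite graphs (Theorem \ref{thhard}).

Section \ref{seclist} is devoted to lists. With updates the best ratio is $2/3$ (Theorem \ref{thdynamic}), so the optimality result of \cite{CEFF16} does not extend to general graphs. Our main result, Theorem \ref{thmain}, is an algorithm called \texttt{LIST} whose fixed list has ratio $31/60=1/2+1/60$ in every graph. The bipartite model is a special case, so this also improves the bound of \cite{EFF22}. One lemma used in the analysis is proved in Section \ref{seccycle}.

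The analysis borrows three ideas. Sharing the gain of an edge according to ranks is due to Devanur, Jain and Kleinberg \cite{DJK13}, and its version with active and passive vertices to \cite{HKTWZZ18}. Placing the vertices of a path early or late in a periodic way appears in \cite{EFF22}. Sorting vertices so that first choices are compatible with an optimum appears in \cite{CEFF16}.

\section{The strategic game and its regulation} \label{secgame}

Let $G=(V,E)$ be a simple graph with $n$ vertices, none of them isolated, and let $\nu(G)$ be the size of a maximum matching. Every player selects a neighbor. Two players who select each other are matched and have utility $1$; all other players have utility $0$. A state is a {\em strong equilibrium} if no coalition can change its selections so that each of its members strictly gains.

\medskip
\noindent{\bf Forcing.} As in \cite{EGM10}, a solution $\langle T,Q\rangle$ consists of a set $Q$ of forced players and, for each $u\in Q$, a neighbor $T_u$ that $u$ must select. The other players are {\em free}, and only they may join a deviating coalition. A solution is {\em feasible} if every strong equilibrium of the resulting game induces a maximum matching of $G$. The problem {\sc strong mfv} is to find a feasible solution minimizing $|Q|$.

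Let $G_T$ be obtained from $G$ by deleting, for each $u\in Q$, all edges at $u$ other than $uT_u$.

\begin{lemma}\label{lemequi}
The matchings induced by the strong equilibria under $\langle T,Q\rangle$ are exactly the maximal matchings of $G_T$.
\end{lemma}

\begin{proof}
Every induced matching lies in $G_T$. If an edge of $G_T$ has two unmatched ends, then they are not both forced, and its free ends gain by selecting this edge. So an equilibrium induces a maximal matching.

Conversely, let $N$ be a maximal matching of $G_T$. Let the vertices covered by $N$ select their partners, let the other forced players follow $T$, and let the remaining players select arbitrarily. The induced matching contains $N$, hence equals $N$. A profitable coalition contains only unmatched players, so its deviation leaves the pairs of $N$ intact. It would have to create an edge of $G_T$ disjoint from $N$, which is impossible.
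\end{proof}

\noindent{\bf Lists.} A {\em list} is a linear order on $V$. Initially no player has a partner. An adversary who knows the list activates each vertex once, in an order of its choice. If the activated vertex $v$ is unmatched and has an unmatched neighbor, then it is matched for good with the first such neighbor $w$ in the list. We call $v$ the {\em active} end and $w$ the {\em passive} end of this pair. Otherwise nothing happens.

The final matching $M$ is called an {\em outcome} of the list. It is maximal, so it is induced by a strong equilibrium of the game without forced players. The list has {\em ratio} $\rho$ if $|M|\ge\rho\,\nu(G)$ for every outcome $M$. The model of \cite{EFF22} is obtained when $G$ is bipartite and one side is activated entirely before the other.

\section{Complexity and approximation of forcing} \label{secforce}

\subsection{Graphs with a perfect matching}

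A graph is {\em randomly matchable} if all its maximal matchings are perfect. Sumner \cite{Sum79} proved that this holds if and only if every component is of the form $K_{2r}$ or $K_{r,r}$.

\begin{theorem}\label{thperfect}
{\sc strong mfv} is $6$-approximable in graphs with a perfect matching.
\end{theorem}

\begin{proof}
Fix a perfect matching $N$. Call a set of at most three edges of $N$ {\em bad} if their ends induce a graph which is not randomly matchable. Take a maximal family of pairwise disjoint bad sets, and force all their vertices to follow $N$.

\medskip
\noindent$\bullet$ Feasibility. The graph $G_T$ consists of isolated edges and of the graph $H$ induced by the free vertices. Say that two edges of $N$ in $H$ are {\em adjacent} if an edge of $H$ joins them. Two adjacent edges induce $K_4$ or $K_{2,2}$. Three edges which induce a connected graph induce $K_6$ or $K_{3,3}$. Hence the edges of $N$ in a component of $H$ are pairwise adjacent, and either all pairs induce $K_4$ or all pairs induce $K_{2,2}$.

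In the first case the component is an even clique. In the second case fix one of its edges $aa'\in N$. Every triple containing $aa'$ induces $K_{3,3}$, so the component is complete bipartite, its two sides being the neighborhoods of $a$ and of $a'$ in $H$. These sides have equal size. Thus $G_T$ is randomly matchable, and Lemma \ref{lemequi} gives feasibility.

\medskip
\noindent$\bullet$ Ratio. Let $\langle T^*,Q^*\rangle$ be optimal. Then $G_{T^*}$ is randomly matchable, and $G-Q^*$ is an induced subgraph of it. A set of edges of $N$ avoiding $Q^*$ therefore induces a graph which has a perfect matching and whose components are complete or complete bipartite. Such a set is not bad. So each of our disjoint bad sets meets $Q^*$, and we force at most $6|Q^*|$ vertices.
\end{proof}

\subsection{Arbitrary graphs}

In the problem {\sc mmsa}$_3$ we are given a conjunction of clauses. Each clause is a nonempty disjunction of terms, and each term is a nonempty conjunction of unnegated variables. The goal is to satisfy the formula with a minimum number of true variables. Dinur and Safra \cite{DS04} proved that for every $\varepsilon>0$ it is NP-hard to approximate this problem within $2^{(\log s)^{1-\varepsilon}}$, where $s$ is the size of the formula.

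\begin{theorem}\label{thhard}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate {\sc strong mfv} within $2^{(\log n)^{1-\varepsilon}}$, even in bipartite graphs.
\end{theorem}

\begin{proof}
Take a formula with $p$ variables and at most $d$ terms per clause. For each variable create $2d$ {\em variable vertices}, and attach a new leaf to each of them. For each clause create $2dp$ disjoint stars. Such a star has a center and one {\em term vertex} for each term of the clause. Join every term vertex to all variable vertices of the variables in its term.

Let $U$ consist of the variable vertices and the centers. Every edge has exactly one end in $U$, and some matching covers $U$. So the graph $G$ is bipartite and $\nu(G)=|U|$. By Lemma \ref{lemequi}, a solution is feasible if and only if every maximal matching of $G_T$ covers $U$.

\medskip
\noindent$\bullet$ From an assignment to a solution. Given a satisfying assignment with $k$ true variables, force their $2dk$ variable vertices to select their leaves. In $G_T$, every variable vertex is still adjacent to its leaf. Every center is adjacent to the vertex of a true term, which has degree $1$ in $G_T$. A vertex with a neighbor of degree $1$ is covered by every maximal matching, so the solution is feasible.

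\medskip
\noindent$\bullet$ From a solution to an assignment. Let $\langle T,Q\rangle$ be feasible. We construct a satisfying assignment with at most $|Q|/d$ true variables. If $|Q|\ge 2dp$, set all variables to true. Otherwise set a variable to true when at least $d$ of its variable vertices are forced.

Suppose that some clause is false. One of its $2dp$ stars contains no forced vertex. Each term vertex of this star is adjacent to more than $d$ free variable vertices, because its term contains a false variable. We can thus match these term vertices to distinct free variable vertices, using edges of $G_T$. A maximal matching extending this one misses the center of the star, a contradiction.

\medskip
A $\rho$-approximation for {\sc strong mfv} therefore gives a $2\rho$-approximation for {\sc mmsa}$_3$. Since $n$ is polynomial in $s$, we have $2\cdot 2^{(\log n)^{1-\varepsilon}}\le 2^{(\log s)^{1-\varepsilon/2}}$ for large $s$.
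\end{proof}

\section{Regulation by a public list} \label{seclist}

\subsection{Lists that can be updated}

Suppose first that the regulator may publish a new list before each activation, without knowing who will be activated.

\begin{theorem}\label{thdynamic}
Updated lists of ratio $2/3$ can be computed in polynomial time for every graph. No larger ratio is possible for all graphs.
\end{theorem}

\begin{proof}
Let $H$ be the graph induced by the currently unmatched vertices. Let $\nu_f(H)$ be the largest total weight of a fractional matching of $H$, that is, of a vector $z\ge0$ on the edges with sum at most $1$ at each vertex. The dual program minimizes $\sum_v y_v$ subject to $y\ge0$ and $y_u+y_v\ge1$ for each edge $uv$.

We use two standard facts \cite{Sch86,Sch03}. The extreme points of the primal are half-integral. By strict complementarity, one can compute in polynomial time optimal solutions $z$ and $y$ such that $z_{uv}>0$ for every {\em tight} edge, meaning an edge with $y_u+y_v=1$.

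List the vertices of $H$ by nondecreasing $y$. Every non-isolated vertex $u$ is incident with a tight edge. Indeed, if $y_u>0$ this follows from optimality. If $y_u=0$, then all its neighbors have value $1$, since an optimal $y$ has no entry above $1$. So the edge from $u$ to its first neighbor $v$ is tight. It has positive weight in $z$, and hence weight at least $1/2$ in some optimal extreme point. Deleting $u$ and $v$ removes at most $2-1/2$ from the weight of that point.

Each new pair thus lowers $\nu_f(H)$ by at most $3/2$. This quantity starts at $\nu_f(G)\ge\nu(G)$ and ends at $0$, which proves the guarantee.

For the upper bound take two triangles $abc$ and $a'b'c'$ joined by the edge $aa'$. The only perfect matching is $\{bc,aa',b'c'\}$. Suppose that, in the initial list, the first neighbor of every vertex is its partner in this matching. The choice of $b$ shows that $c$ precedes $a$, and the choice of $a$ shows that $a'$ precedes $c$. So $a'$ precedes $a$. By symmetry $a$ precedes $a'$, which is absurd. Hence the first activation can create an edge outside the perfect matching, and the outcome then has at most two edges.
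\end{proof}

\subsection{A fixed list}

We now come to the main result.

\begin{theorem}\label{thmain}
For every graph, a list of ratio $31/60$ can be computed in deterministic polynomial time.
\end{theorem}

The algorithm splits the vertices of a maximum matching into cycles and a remainder. Each cycle receives a pattern of early and late positions that works whatever the other edges of $G$ are. Cycles of length $4$ are not extracted. Once no other cycle can be extracted, the remainder has so little freedom that a topological order takes care of it.

\begin{definition}
A {\em cover} of a graph $H$ is a spanning subgraph in which every component is a single edge or a cycle. An edge is {\em usable} if it belongs to some cover. The graph $H$ is {\em reduced} if it has a cover and every cycle of every cover has length $4$.
\end{definition}

The covers of $H$ are given by the permutations $\sigma$ of $V(H)$ such that $v\sigma(v)$ is an edge for every $v$, a transposition giving a single edge. These permutations are the perfect matchings of a bipartite graph on two copies of $V(H)$. So we can test in polynomial time whether one of them takes prescribed values, and in particular whether an edge is usable.

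We can also find a cover containing a cycle of length other than $4$, if there is one. It suffices to try all triangles as cycles of $\sigma$, and all sequences of five distinct vertices $v_1,\dots,v_5$ with the prescription $\sigma(v_i)=v_{i+1}$ for $i\le4$.

\begin{lemma}\label{lemreduced}
Let $H$ be reduced.
\begin{enumerate}
\item[(i)] Every usable edge belongs to a perfect matching of $H$.
\item[(ii)] Every component of the graph formed by the usable edges has $2$ or $4$ vertices.
\item[(iii)] One can compute in polynomial time an order of $V(H)$ in which every vertex is joined to its first neighbor by a usable edge.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ In a cover containing the edge, replace each $4$-cycle by a suitable pair of opposite edges.

$(ii)$ Fix a perfect matching $N$. Call two edges of $N$ {\em twins} if they are opposite edges of a $4$-cycle of $H$. A usable edge outside $N$ lies in a perfect matching $N'$. Since $N\cup N'$ is a cover, this edge lies on a $4$-cycle alternating between $N$ and $N'$, and so it joins two twins.

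Suppose that $aa'\in N$ has two different twins $bb'$ and $cc'$. Name their ends so that $ab$, $a'b'$, $ac$ and $a'c'$ are edges. Then the $6$-cycle $(a,b,b',a',c',c)$ and the other edges of $N$ form a cover, a contradiction. Every edge of $N$ thus has at most one twin, which proves the claim.

$(iii)$ Write $w\to w'$ if there is a vertex $u$ such that $uw$ is usable and $uw'$ is an edge which is not usable. We show that this relation has no directed cycle.

In each cover give weight $1$ to the single edges and $1/2$ to the edges of the cycles, and let $z$ be the average over all covers. Then $z$ has sum $1$ at each vertex and is positive on every usable edge. Suppose that $w_0\to w_1\to\dots\to w_k=w_0$, with witnesses $u_0,\dots,u_{k-1}$. For each $i$, move a small weight $\eta>0$ from $u_iw_i$ to $u_iw_{i+1}$. All weights remain nonnegative, and the sum at each vertex is unchanged.

The new weights form a symmetric doubly stochastic matrix, supported on the edges of $H$, with a positive entry on an edge which is not usable. By Birkhoff's theorem this matrix is a convex combination of permutation matrices. One of them uses that entry and yields a cover containing the edge, a contradiction.

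Take an order in which $w$ precedes $w'$ whenever $w\to w'$. Every vertex $u$ has a usable edge $uw$, and $w$ precedes every neighbor $w'$ of $u$ for which $uw'$ is not usable.
\end{proof}

We next describe what is needed from a cycle $C$. Suppose that each vertex $v$ has a label $g(v)\in\{25,29,31,35\}$. For an independent set $X$ of $C$ and a vertex $v\notin X$, let
\[
\varphi_X(v)=\max\Bigl(\{25\}\cup\bigl\{\min\{g(v),\,60-g(x)\} : x\in X,\ vx\in E(C)\bigr\}\Bigr).
\]

\begin{lemma}\label{lemcycle}
Every cycle $C$ of length $\ell\ne4$ has a labeling, computable in linear time, such that every independent set $X$ of $C$ satisfies
\[
\sum_{v\in V(C)\setminus X}\varphi_X(v)\ \ge\ \frac{31}{2}\,\ell .
\]
\end{lemma}

The proof is deferred to Section \ref{seccycle}. The algorithm \texttt{LIST} has four steps.

\begin{enumerate}
\item Compute a maximum matching of $G$. Let $W$ be the set of its $2\nu(G)$ vertices, and set $R:=W$.
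\item While some cover of $G[R]$ contains a cycle $C$ of length other than $4$, label $C$ by Lemma \ref{lemcycle} and remove its vertices from $R$.
\item Give the label $31$ to the vertices of $R$ and the label $35$ to those of $V\setminus W$.
\item List the vertices by nondecreasing label. Among the vertices of label $31$, put those of $R$ first, in the order that Lemma \ref{lemreduced}$(iii)$ gives for $G[R]$.
\end{enumerate}

The graph $G[R]$ has a cover initially. It still has one after each removal, namely the rest of the cover containing $C$. So $G[R]$ is reduced (or empty) at the end of Step 2. The algorithm is therefore well defined, and it runs in polynomial time.

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $M$ be an outcome of the list computed by \texttt{LIST}. The set $X$ of unmatched vertices is independent in $G$.

Every edge of $M$ distributes $60$ units. If $v$ is its active end and $w$ its passive end, then $w$ receives $s(w)=g(w)$ and $v$ receives $s(v)=60-g(w)$. Unmatched vertices receive $0$, and every matched vertex receives at least $25$. Write $s(K)$ for the total received by a set $K$.

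The list enters the proof through one observation. If $v$ is active and has a neighbor $x\in X$, then $x$ was available when $v$ moved, so the partner of $v$ precedes $x$.

The set $W$ is partitioned into the vertex sets of the cycles removed in Step 2 and the vertex sets of the components formed by the usable edges of $G[R]$. We claim that every part $K$ satisfies
\begin{equation}\label{eqpart}
s(K)\ \ge\ \frac{31}{2}\,|K| .
\end{equation}

\noindent Case A: $K$ is the vertex set of a cycle. Let $v\in K$ be matched and let $x\in X$ be a neighbor of $v$. If $v$ is passive then $s(v)=g(v)$. If $v$ is active, then its partner precedes $x$ and has label at most $g(x)$, so $s(v)\ge60-g(x)$. Therefore $s(v)\ge\varphi_{X\cap K}(v)$ for every $v\in K\setminus X$, and Lemma \ref{lemcycle} gives (\ref{eqpart}).

\medskip
\noindent Case B: $K\subseteq R$, so that $|K|\in\{2,4\}$. If more than half of $K$ is matched, then $s(K)\ge50$ when $|K|=2$ and $s(K)\ge75$ when $|K|=4$. Both bounds imply (\ref{eqpart}).

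Otherwise at least half of $K$ lies in $X$. Every perfect matching of $G[R]$ consists of usable edges, so it restricts to a perfect matching of $K$. Since $X$ is independent, exactly half of $K$ lies in $X$, and every edge of such a restriction has exactly one end in $X$. By Lemma \ref{lemreduced}$(i)$, this holds for all usable edges within $K$.

Take $v\in K\setminus X$, and let $x$ be its first neighbor in $R$. The edge $vx$ is usable by Lemma \ref{lemreduced}$(iii)$, so $x\in X$. If $v$ is passive then $s(v)=31$. If $v$ is active, then its partner $w$ precedes $x$, and $w\notin R$ by the choice of $x$. By Step 4 we have $g(w)\le29$, so $s(v)\ge31$. Summing over the $|K|/2$ matched vertices gives (\ref{eqpart}).

\medskip
Adding (\ref{eqpart}) over all parts, we obtain
\[
60\,|M|=s(V)\ \ge\ s(W)\ \ge\ \frac{31}{2}\,|W|=31\,\nu(G). \qedhere
\]
\end{proof}

\section{A proof of Lemma \ref{lemcycle}} \label{seccycle}

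Let $X$ be an independent set of a labeled cycle of length $\ell$. Call an edge {\em full} if it has no end in $X$, and let $f$ be the number of full edges. Counting the edges gives $\ell=2|X|+f$, so there are $(\ell+f)/2$ vertices outside $X$. The {\em bonus} of such a vertex $v$ is $\varphi_X(v)-25\ge0$. If $\beta$ is the sum of the bonuses, then
\[
\sum_{v\notin X}\varphi_X(v)=12.5\,\ell+12.5\,f+\beta .
\]
We must therefore find a labeling for which every $X$ satisfies
\begin{equation}\label{eqscore}
12.5\,f+\beta\ \ge\ 3\ell .
\end{equation}

\noindent$\bullet$ Short odd cycles. For odd $\ell\le13$, give every vertex the label $29$. If $X$ is empty then $f=\ell$ and (\ref{eqscore}) holds. Otherwise $X$ has at least $|X|+1$ neighbors. Indeed, its two shifts by one position cannot coincide, since a nonempty subset of an odd cycle which is invariant under a shift by two positions is the whole cycle. Each neighbor of $X$ has bonus $4$, and $f\ge1$ because $\ell$ is odd. Hence
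\[
12.5\,f+\beta\ \ge\ 12.5\,f+2(\ell-f)+4\ \ge\ 2\ell+14.5\ \ge\ 3\ell .
\]

\noindent$\bullet$ Blocks. We cut each of the other cycles into paths called {\em blocks}. A block is either a {\em triple} labeled $(35,25,35)$, or a {\em pair} labeled $(31,29)$ in one of the two directions. An edge between consecutive blocks is a {\em link}. Each link is given a nonnegative number, which serves only in the analysis.

The {\em score} of a block is the sum of the following quantities:
\begin{itemize}
\item $12.5$ for each full edge inside the block;
\item the bonuses of its vertices;
\item for each of its two ends, $+\mu$ if this end is in $X$ and $-\mu$ otherwise, where $\mu$ is the number of the link at this end.
\end{itemize}
A link has at most one end in $X$, so its two contributions have a nonpositive sum. The total score of the blocks is thus at most $12.5f+\beta$.

Consider a triple whose links have numbers $\mu$ and $\mu'$. If its middle vertex is in $X$, then both ends have bonus $10$. Next consider a pair with number $\mu$ at its end of label $31$ and number $\mu'$ at its end of label $29$. If the end of label $29$ is in $X$, then the other end has bonus $6$. If the end of label $31$ is in $X$, then the other end has bonus at least $4$. The following table covers all the possibilities.

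\begin{center}
\begin{tabular}{lll}
\hline
block & its vertices in $X$ & score at least\\
\hline
triple & none & $25-\mu-\mu'$\\
 & the middle vertex & $20-\mu-\mu'$\\
 & exactly one end & $12.5-|\mu-\mu'|$\\
 & both ends & $\mu+\mu'$\\
\hline
pair & none & $12.5-\mu-\mu'$\\
 & the end of label $29$ & $6-\mu+\mu'$\\
 & the end of label $31$ & $4+\mu-\mu'$\\
\hline
\end{tabular}
\end{center}

So, for every $X$, a triple scores at least $10$ when $\{\mu,\mu'\}=\{4,6\}$, and at least $8$ when $\mu=\mu'=4$. A pair scores at least $4$ when $\mu=\mu'=4$, and at least $5$ when $(\mu,\mu')=(4,3)$.

\medskip
\noindent$\bullet$ Assembling the blocks. We use four segments, each made of one or two blocks. The number of an inner link is written above it, and every link between two segments has number $4$. The {\em surplus} of a segment is its guaranteed score minus three times its number of vertices.

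\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llrr}
\hline
segment & labels & score at least & surplus\\
\hline
$S_2$ & $(31,29)$ & $4$ & $-2$\\
$S_3$ & $(35,25,35)$ & $8$ & $-1$\\
$S_4$ & $(31,29)\overset{3}{-}(29,31)$ & $10$ & $-2$\\
$S_6$ & $(35,25,35)\overset{6}{-}(35,25,35)$ & $20$ & $+2$\\
\hline
\end{tabular}
\end{center}

Inequality (\ref{eqscore}) holds for every cyclic concatenation of segments whose total surplus is nonnegative. (If a single $S_6$ is closed on itself, the closing link has number $4$.)

If $\ell=6j+r$ with $j\ge1$ and $r\in\{0,2,3,4\}$, take $j$ copies of $S_6$, followed by $S_r$ when $r\neq0$. The surplus is at least $2j-2\ge0$.

If $\ell=6j+5$ or $\ell=6j+7$ with $j\ge2$, take $j$ copies of $S_6$, one copy of $S_3$, and one copy of $S_2$ or $S_4$ respectively. The surplus is $2j-3>0$.

Apart from $4$, the only lengths not covered by these two constructions are $3$, $5$, $7$, $11$ and $13$. They were treated as short odd cycles. \qed

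\section{Conclusion}

For strong equilibria, finding a nearly smallest set of players to force is intractable in general. On the other hand, one public list breaks the barrier of $1/2$ in every graph, with no forced player and no control over the order of the moves.

We have not determined the best ratio of a fixed list. Theorems \ref{thdynamic} and \ref{thmain} place it between $31/60$ and $2/3$. The labels of Lemma \ref{lemcycle} were chosen to keep the verification short, and extracting denser subgraphs than cycles is a natural way to seek a larger constant. It would also be interesting to know whether a fixed anonymous rule can beat $1/2$ in general graphs whose edges have different values.

\end{document}
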